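# On the density of integers with a prescribed sum of distinct divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d_t$ be the natural density of the integers $n$ such that $t$ is a sum of distinct divisors of $n$. Erdős asked in 1970 whether $d_t\sim c_1/(\log t)^{c_2}$ for some positive constants $c_1,c_2$. We answer this in the negative by determining the order of magnitude:
$$d_t\asymp\frac1{(\log t)^{\delta}(\log\log t)^{3/2}}\qquad(t\geqslant3),\qquad \delta:=1-\frac{1+\log\log2}{\log2}\approx0.08607.$$
The same estimate holds when every integer of $[t,2t]$ is required to be such a sum. The lower bound rests on a local estimate for weighted sums of Bernoulli variables.

**2020 Mathematics Subject Classification:** primary 11N25; secondary 11P55, 60C05, 60G50.

## 1. Introduction and statement of results

Say that $n$ *represents* $t$ if $t$ is a sum of distinct positive divisors of $n$. The integers representing a given $t$ form a periodic set, whose density we denote by $d_t$. Erdős [5] proved that $d_t$ lies between two negative powers of $\log t$, and asked whether
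$$d_t\sim c_1(\log t)^{-c_2}\qquad(t\to\infty)\tag{1.1}$$
for suitable positive constants. This is Problem 859 in [2].

Write $\log_2$ for the twice iterated logarithm and put
$$E(x):=(\log x)^{-\delta}(\log_2x)^{-3/2}.$$
The exponent $\delta$ is familiar from two other subjects:

- Divisors in a given interval, and the multiplication table: see Tenenbaum [15] and Ford [7].
- Invariant sets of random permutations: see Eberhard, Ford & Green [4], and the recent asymptotic formula of Green & Sawhney [8].

We shall use Ford's theorem [7; th. 1 and cor. 2] in the following form. The density $\varepsilon(x)$ of the integers with a divisor in $]x/2,x]$ satisfies
$$\varepsilon(x)\asymp E(x)\qquad(x\geqslant3).\tag{1.2}$$

The best bounds for $d_t$ that we know of are far apart. Practical numbers, which represent all smaller integers, were counted by Saias [12] and Weingartner [16]. Pollack & Thompson [11] showed that the integers representing all of $[1,t]$ have density $\asymp1/\log t$, whence $d_t\gg1/\log t$. In the other direction, an integer representing $t$ has either a divisor in $]t/(\log t)^2,t]$ or at least $(\log t)^2$ divisors up to $t$. The estimates of [7] therefore give $d_t\ll E(t)(\log_2t)^\delta$.

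**Theorem 1.1.** *We have $d_t\asymp E(t)$ for $t\geqslant3$. In particular, (1.1) holds for no choice of $c_1,c_2$.*

This follows from two stronger statements. Let $d_t^+$ be the density of the integers whose divisors not exceeding $t$ add up to at least $t$. Let $d_t^-$ be the density of those which represent every integer of $[t,2t]$. Plainly $d_t^-\leqslant d_t\leqslant d_t^+$.

**Theorem 1.2.** *We have $d_t^+\ll E(t)$ for $t\geqslant3$.*

**Theorem 1.3.** *We have $d_t^-\gg E(t)$ for $t\geqslant3$.*

Comparison with [11] shows that almost all the integers counted in Theorem 1.3 fail to represent some integer below $t$. The greedy algorithm that serves for practical numbers is thus unavailable, and the last digits of a representation must come from large divisors.

Our local estimate (§3.4) takes a cue from La Bretèche & Tenenbaum [3]. They study a weighted Bernoulli sum with about $\log n$ non-zero terms, spread over all scales up to $n$. They obtain its point probabilities by inverting the product formula for its characteristic function over the whole circle. We do the same for $\sum_d dZ_d$, where the $Z_d$ are fair coins and $d$ runs over about $\log t$ divisors of a random integer. The main new difficulty is that all rational points with denominator up to a power of $t$ must be controlled. No result of [3] is needed.

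Other ideas are borrowed as follows. Fourier inversion for subset sums is classical: see Alon & Freiman [1]. Section 2 adapts the upper bound arguments of [7] and [4], with the random walk point of view that also appears in [8]. Doubling a set of divisors by adjoining one prime at a time goes back to Maier & Tenenbaum [9]. Lemma 3.3 is a variant of the Schwartz–Zippel lemma [13] for composite moduli.

We write $\tau$, $\varphi$, $\Lambda$ for the divisor, Euler and von Mangoldt functions, $\mathrm e(\cdot)$ for the standard character of $\mathbb R/\mathbb Z$, and $\|\cdot\|$ for the distance to $\mathbb Z$. We use the Brun–Titchmarsh inequality [10]: an interval of length $z>r$ contains at most $2z/\{\varphi(r)\log(z/r)\}$ primes of a given reduced class modulo $r$. All three densities are positive, so we may assume that $t$ is large.

## 2. Proof of Theorem 1.2

### 2.1. A probabilistic model

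Cut $]0,\infty[$ into consecutive intervals $I_2,I_3,I_5,\dots$ of lengths $\lambda_p:=-\log(1-1/p)$, and let $p(x)$ be the prime such that $x\in I_{p(x)}$. Take a Poisson process of unit intensity on $]0,\infty[$. The intervals $I_p$ are occupied independently, with probabilities $1/p$.

Put $\alpha_p:=0$ if $I_p$ is empty. Otherwise, choose $\alpha_p\geqslant1$ independently with $\mathbb P(\alpha_p\geqslant j\mid\alpha_p\geqslant1)=p^{1-j}$. Define
$$M_y:=\prod_{p\leqslant y}p^{\alpha_p},$$
and let $A_y$ be the squarefree kernel of $M_y$. If a property of integers depends only on their divisors up to $y$, then its density is the probability that $M_y$ has it, by the Chinese remainder theorem.

Call $B_i:=\,](i-1)\log2,\,i\log2]$ the $i$th *box*, and let $b_i$ be its number of points. The $b_i$ are independent Poisson variables with mean $\log2$. By Mertens' formula, there is a constant $C_0\geqslant1$ such that
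$$2^i/C_0\leqslant\log p(x)\leqslant C_02^i\qquad(x\in B_i).\tag{2.1}$$
Let $a_k$ be the product of the distinct primes $p(x)$, as $x$ runs over the points of the first $k$ boxes, with $a_0:=1$. Then $A_y\mid a_k$ whenever $\log y\leqslant2^k/C_0$. We put
$$F_k:=2^{-\delta k}(k+1)^{-3/2},$$
so that $F_k\asymp E(t)$ when $2^k\asymp\log t$.

### 2.2. Two lemmas

Define
$$s(n,x):=\frac1x\sum_{d\mid n,\ d\leqslant x}d,\qquad K(n):=\int_1^\infty\min\{1,s(n,x)\}\frac{\mathrm dx}x.$$
Let $L(n,y)$ be the measure, for $\mathrm dx/x$, of the set of $x\in[1,y]$ such that $n$ has a divisor in $]x/2,x]$, and put $L(n):=L(n,\infty)$. The divisors of $n$ add up to at most $n^2$, so
$$L(n)\leqslant2K(n)\leqslant2+4\log n.\tag{2.2}$$
Every divisor of $mn$ is the product of a divisor of $m$ and a divisor of $n$. Hence each of the functions $G=K$, $L$, $L(\cdot,y)$ satisfies
$$G(n)\leqslant G(mn)\leqslant\tau(m)G(n).\tag{2.3}$$

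**Lemma 2.1.** *For each of these functions, $\mathbb E\,G(M_y)\ll\mathbb E\,G(A_y)$.*

*Proof.* Given $A_y$, the mean of $\tau(M_y/A_y)$ is $A_y/\varphi(A_y)=\sum_{\ell\mid A_y}1/\varphi(\ell)$. Let $\ell$ be a product of distinct primes not exceeding $y$. The event $\ell\mid A_y$ has probability $1/\ell$, and conditioning on it changes the law of $A_y$ into that of $\operatorname{lcm}(A_y,\ell)$. Two applications of (2.3) now give
$$\mathbb E\,G(M_y)\leqslant\mathbb E\,G(A_y)\sum_{\ell\geqslant1}\frac{\tau(\ell)}{\ell\varphi(\ell)}.\qquad\square$$

Put $\kappa_0:=-(\log\log2)/\log2\approx0.529$.

**Lemma 2.2.** *For fixed $\kappa\in\,]\kappa_0,1]$, we have $\mathbb E\,K(a_k)^\kappa\ll2^{\kappa k}F_k$ $(k\geqslant0)$.*

*Proof.* Let $S_j:=\sum_{i\leqslant j}(b_i-1)$. Let $\mathbb E^*$ refer to the law under which the $b_i$ are independent Poisson variables with mean $1$. The true law of $(b_1,\dots,b_k)$ has density $2^{-\delta k-\kappa_0S_k}$ with respect to this one.

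For fixed $\vartheta>0$, put
$$\omega_j^\pm(\vartheta):=\mathbb E^*\big[2^{-\vartheta|S_j|};\ \pm S_1\geqslant0,\dots,\pm S_j\geqslant0\big].$$
The Spitzer–Baxter identity ([14], [6; ch. XVIII]) states that, for $|z|<1$,
$$\sum_{j\geqslant0}\omega_j^\pm(\vartheta)z^j=\exp\sum_{j\geqslant1}g_j^\pm z^j,\qquad g_j^\pm:=\frac1j\,\mathbb E^*\big[2^{-\vartheta|S_j|};\ \pm S_j\geqslant0\big].$$
The point probabilities of $S_j$ are $\ll j^{-1/2}$, so $g_j^\pm\ll j^{-3/2}$. Among $m$ indices with sum $j$, one is at least $j/m$. The coefficient of $z^j$ in $(\sum g_i^\pm z^i)^m$ is therefore $\ll m^{5/2}j^{-3/2}(\sum g_i^\pm)^{m-1}$. Dividing by $m!$ and summing over $m$, we get
$$\omega_j^\pm(\vartheta)\ll(j+1)^{-3/2}.\tag{2.4}$$

For each $j\in[0,k]$, (2.3) gives $K(a_k)\leqslant2^{b_{j+1}+\dots+b_k}K(a_j)$. By (2.1) and (2.2), it follows that
$$\{K(a_k)/2^k\}^\kappa\ll2^{\kappa(S_k-S_j)}\Big(1+\sum_{i\leqslant j}b_i2^{i-j}\Big).$$
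Take for $j$ the first index at which $S_0,\dots,S_k$ attains its maximum. Splitting the walk at $j$ and reversing its first $j$ steps, we obtain
$$\mathbb E\{K(a_k)/2^k\}^\kappa\ll2^{-\delta k}\sum_{0\leqslant j\leqslant k}u_j\,\omega^-_{k-j}(\kappa-\kappa_0),$$
where
$$u_j:=\mathbb E^*\Big[2^{-\kappa_0S_j}\Big(1+\sum_{i\leqslant j}b_i2^{1-i}\Big);\ S_1\geqslant1,\dots,S_j\geqslant1\Big].$$
Under $\mathbb E^*$, multiplying a function by $b_i$ has the same effect as replacing $b_i$ by $b_i+1$ in it. After this replacement, the positivity condition still implies $S_1,\dots,S_j\geqslant0$. Hence $u_j\leqslant3\omega_j^+(\kappa_0)$, and the lemma follows from (2.4). $\square$

### 2.3. Completion of the proof

Write $M:=M_t$, so that $d_t^+=\mathbb P(s(M,t)\geqslant1)$. Let $s^*$ be the contribution to $s(M,t)$ of the divisors exceeding $t^{1/3}$. Let $s^*_\ell$ be the part of $s^*$ coming from multiples of $\ell$.

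If $s(M,t)\geqslant1$, then $s^*\geqslant\frac12$. Since $\log d=\sum_{\ell\mid d}\Lambda(\ell)$ and $s_\ell^*\leqslant\min\{s^*,s(M/\ell,t/\ell)\}$, we then have
$$\tfrac13\log t\leqslant\sum_{\ell\mid M,\ \ell\leqslant t}\Lambda(\ell)\frac{s^*_\ell}{s^*}\leqslant2\sum_{\ell\mid M,\ \ell\leqslant t}\Lambda(\ell)\min\{1,s(M/\ell,t/\ell)\}.$$
Given $\ell\mid M$, the quotient $M/\ell$ has the law of $M$. Therefore
$$d_t^+\log t\leqslant6\,\mathbb E\sum_{\ell\leqslant t}\frac{\Lambda(\ell)}\ell\min\{1,s(M,t/\ell)\}.$$
For $t/\ell\leqslant x\leqslant2t/\ell$ we have $s(M,t/\ell)\leqslant2s(M,x)$. Moreover $\sum_{t/x\leqslant\ell\leqslant2t/x}\Lambda(\ell)/\ell\ll1$ for each $x$. The sum over $\ell$ is thus $\ll K(M)$.

Let $k$ be least with $2^k\geqslant C_0\log t$. Lemma 2.1 and Lemma 2.2 with $\kappa=1$ give
$$d_t^+\log t\ll\mathbb E\,K(a_k)\ll2^kF_k\ll E(t)\log t.\qquad\square$$

## 3. Proof of Theorem 1.3

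### 3.1. Reduction to two propositions

A finite family of integers is *free modulo $r$* if no non-trivial combination of its members with coefficients in $\{-1,0,1\}$ is divisible by $r$.

Put $Y:=t^{1/30}$ and $R:=2Y^2$. For $0<c\leqslant\frac12$, call a squarefree integer $a\leqslant Y$ *$c$-regular* if it satisfies the following two conditions.

**(R1)** $L(a)\geqslant c\log t$.

**(R2)** For each integer $r$ with $(\log t)^{1/4}<r\leqslant R$, some set of at least $c\log r$ divisors of $a$ is free modulo $r$.

**Proposition 3.1.** *There is an absolute constant $c$ with the following property. For large $t$, there is an integer $k$ with $\log t\ll C_02^k\leqslant\log Y$ such that $a_k$ is $c$-regular with probability $\gg F_k$.*

**Proposition 3.2.** *Let $c$ be fixed, $t$ large, and $a$ a $c$-regular integer. With probability $\gg_c1$, the integer*
$$a\prod_{t^{1/2}<q\leqslant t,\ \alpha_q\geqslant1}q\qquad(q\text{ prime})$$
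*represents every integer of $[t,2t]$.*

By (2.1), the intervals $I_q$ with $q>t^{1/2}$ do not meet the first $k$ boxes, so these two stages are independent. For $a=a_k$, the integer in Proposition 3.2 divides $M_{2t}$. Hence $d_t^-\gg F_k\asymp E(t)$, which is Theorem 1.3.

Both proofs use the following selection. Given $n$, consider the indices $i\geqslant0$ for which $n$ has a divisor in $[2^i,2^{i+1}[$. There are at least $L(n)/2$ of them. Keep those of the more frequent parity, call their set $\mathcal I(n)$, and let $v_i$ be the least divisor in $[2^i,2^{i+1}[$. For coefficients $\epsilon_j\in\{-1,0,1\}$, we have
$$|\mathcal I(n)|\geqslant\tfrac14L(n),\qquad\tfrac13\,2^i\leqslant\Big|\sum_{j\in\mathcal I(n),\ j\leqslant i}\epsilon_jv_j\Big|<\tfrac83\,2^i\quad(i\in\mathcal I(n),\ \epsilon_i\neq0).\tag{3.1}$$
Indeed, the $v_j$ with $j<i$ add up to at most $\frac23\,2^i$.

### 3.2. Proof of Proposition 3.1

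**Lemma 3.3.** *Let $C$ be fixed, $r$ large, and $\nu\leqslant2\log_2r$. Let $p_1,\dots,p_\nu$ be independent random integers. Assume that, for every $\ell\mid r$, each of them lies in any given class modulo $\ell$ with probability at most $C/\varphi(\ell)$. Let $f$ be a non-zero polynomial of degree at most one in each variable, with integer coefficients of modulus at most $r^{1/4}$. Then*
$$\mathbb P\big(r\mid f(p_1,\dots,p_\nu)\big)\leqslant r^{-1/3}.$$

*Proof.* Put
$$B:=C\sum_{\ell\mid r}\frac{\sqrt\ell}{\varphi(\ell)}\leqslant C\prod_{p\mid r}\big\{1+O(p^{-1/2})\big\}\leqslant\exp O\big(\sqrt{\log r}\big).$$
We show by induction on $\nu$ that $\mathbb E\,\gcd(f,r)^{1/2}\leqslant B^\nu r^{1/8}$. The case $\nu=0$ is clear.

Write $f=f_0+p_\nu f_1$, fix $p_1,\dots,p_{\nu-1}$, and put $g:=\gcd(f_0,f_1,r)$. Then $\gcd(f,r)=g\ell$, where $\ell$ divides both $r/g$ and $f/g$. Such an $\ell$ is coprime to $f_1/g$, because $\gcd(f_0/g,f_1/g,r/g)=1$. So each possible value of $\ell$ confines $p_\nu$ to one class modulo $\ell$, and the mean of $\gcd(f,r)^{1/2}$ over $p_\nu$ is at most $Bg^{1/2}$.

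Now $g$ divides $\gcd(f_0,r)$ and $\gcd(f_1,r)$, and one of the polynomials $f_0,f_1$ is non-zero. This completes the induction. For large $r$ we have $B^\nu\leqslant r^{1/24}$, so Markov's inequality gives the bound $r^{1/24+1/8-1/2}=r^{-1/3}$. $\square$

**Step 1: many well-spaced divisors.** The function $\psi(z):=2^z-1-z+\delta$ vanishes at $\kappa_0$, together with its derivative. We may therefore fix $\eta>0$ so small that
$$\kappa:=\kappa_0+\eta<1,\qquad\psi(\kappa+\eta)\leqslant\eta/80.$$

Let $k$ be large and $\log y:=2^k/C_0$. By (1.2) and Lemma 2.1,
$$\mathbb E\,L(A_y,y)\gg\mathbb E\,L(M_y,y)=\int_1^y\varepsilon(x)\frac{\mathrm dx}x\gg2^kF_k.$$
On the other hand, for any $c_0>0$,
$$L(A_y,y)\leqslant\min\{2^k,L(a_k)\}\leqslant2^k\,\mathbf 1_{\{L(a_k)\geqslant c_02^k\}}+(c_02^k)^{1-\kappa}L(a_k)^\kappa.$$
By (2.2) and Lemma 2.2, the last term has mean $\ll c_0^{1-\kappa}2^kF_k$. Fixing $c_0$ small enough, we obtain
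$$\mathbb P\big(L(a_k)\geqslant c_02^k\big)\gg F_k.\tag{3.2}$$

**Step 2: control of all scales.** Let $N_j:=b_{k-j+1}+\dots+b_k$ be the number of points in the last $j$ boxes. It is independent of $a_{k-j}$, and
$$L(a_k)\leqslant2^{N_j}L(a_{k-j}),\qquad\mathbb E\,2^{zN_j}=2^{j(2^z-1)},\qquad F_{k-j}\leqslant2^{\delta j}(j+1)^{3/2}F_k.$$
For $C_1>0$, Markov's inequality and Lemma 2.2 give
$$\begin{aligned}\mathbb P\big(L(a_k)\geqslant c_02^k,\ N_j>\tfrac{41}{40}j+C_1\big)&\leqslant(c_02^k)^{-\kappa}\,2^{-\eta(41j/40+C_1)}\,\mathbb E\,2^{(\kappa+\eta)N_j}\,\mathbb E\,L(a_{k-j})^\kappa\\&\ll2^{-\eta C_1}2^{j\{\psi(\kappa+\eta)-\eta/40\}}(j+1)^{3/2}F_k.\end{aligned}$$
The sum of these bounds over $j$ is $\ll2^{-\eta C_1}F_k$. In view of (3.2), we may fix $C_1$ so that the event
$$\mathcal A:\qquad L(a_k)\geqslant c_02^k,\qquad N_j\leqslant\tfrac{41}{40}j+C_1\quad(0\leqslant j\leqslant k)$$
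has probability $\gg F_k$.

Assume that $\mathcal A$ holds, and let $0\leqslant j\leqslant k$. From (2.1) and $b_i\leqslant N_{k-i+1}$, we get
$$\log a_{k-j}\leqslant C_2(j+1)2^{k-j}\tag{3.3}$$
for an absolute constant $C_2\geqslant C_0$. The inequality $L(a_k)\leqslant2^{N_j}L(a_{k-j})$, combined first with $\mathcal A$ and then with (2.2) and (3.3), yields
$$L(a_{k-j})\gg2^{k-41j/40},\qquad2^{N_j}\gg2^j/(j+1).\tag{3.4}$$

Now choose $k$ maximal subject to $C_22^k\leqslant\log Y$. On $\mathcal A$, we have $a_k\leqslant Y$ and $L(a_k)\gg\log t$. It remains to secure (R2).

**Step 3: free families.** Fix $r$ with $(\log t)^{1/4}<r\leqslant R$. Let $j$ be the largest integer in $[0,k]$ with $2^{k-j}\geqslant2C_0\log r$, and put $j:=0$ if there is none. In either case $2^{k-j}\asymp\log r$. Let $j'$ be the least integer $\geqslant j$ such that
$$C_2(j'+1)2^{k-j'}\leqslant\tfrac18\log r.$$
Then $j'\leqslant j+O(\log(j+2))$.

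Put $\mathcal V:=\{v_i:i\in\mathcal I(a_{k-j'})\}$ if $j'\leqslant k$, and $\mathcal V:=\{1\}$ otherwise. On $\mathcal A$, the estimates (3.1), (3.3) and (3.4) show that
$$\sum_{v\in\mathcal V}v\leqslant r^{1/4},\qquad|\mathcal V|\gg2^{k-41j'/40}\gg2^{-j/20}\log r.\tag{3.5}$$
Non-trivial combinations of $\mathcal V$ with coefficients in $\{-1,0,1\}$ are non-zero by (3.1), so $\mathcal V$ is then free modulo $r$. This settles the case $j\leqslant j_0$, where $j_0$ is a large absolute constant.

Suppose $j>j_0$. Put $\mu:=\lfloor(\log r)/28\rfloor$, and let $\nu\geqslant0$ be least with $2^\nu|\mathcal V|\geqslant\mu$. If $\nu=0$, the set $\mathcal V$ again suffices. Otherwise $2^\nu|\mathcal V|<2\mu$, and in particular $\nu\leqslant2\log_2r$. On $\mathcal A$, provided $j_0$ is large enough, (3.4) and (3.5) give
$$8\nu\leqslant j/2\leqslant N_j.\tag{3.6}$$

Condition on $b_1,\dots,b_k$ and on the points of the first $k-j$ boxes. These data determine $\mathcal V$, $\nu$ and $N_j$. It is enough to consider data for which $\nu\geqslant1$ and (3.5), (3.6) hold. We do not condition on $\mathcal A$ itself.

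The remaining $N_j$ points are independent and uniform in their respective boxes. By (2.1), the corresponding primes are at least $r^2$. Brun–Titchmarsh and partial summation then show that each lies in a given class modulo $\ell\mid r$ with probability $\ll1/\varphi(\ell)$.

Form eight disjoint groups of $\nu$ such points. For a group with primes $p_1,\dots,p_\nu$, consider the family
$$v\prod_{i\in I}p_i\qquad\big(v\in\mathcal V,\ I\subset\{1,\dots,\nu\}\big).\tag{3.7}$$
Each non-trivial combination of it with coefficients in $\{-1,0,1\}$ is a polynomial in the $p_i$ to which Lemma 3.3 applies. There are at most $3^{2\mu}\leqslant r^{1/12}$ combinations. So the family (3.7) fails to be free modulo $r$ with probability at most $r^{-1/4}$.

When it is free, the $p_i$ are distinct. They also exceed every element of $\mathcal V$. Hence (3.7) then consists of at least $\mu$ distinct divisors of $a_k$.

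By independence, all eight groups fail with probability at most $r^{-2}$. Thus, for a small absolute $c$, the probability that $\mathcal A$ holds and (R2) fails is at most
$$\sum_{r>(\log t)^{1/4}}r^{-2}\ll(\log t)^{-1/4}=o(F_k),$$
since $\delta<\frac14$. This proves Proposition 3.1. $\square$

### 3.3. An average over primes

From now on, $a$ is a fixed $c$-regular integer. Let $Z_d,Z'_d$ $(d\geqslant1)$ be independent variables, uniform on $\{0,1\}$. We write $\mathbf P,\mathbf E$ for probability and expectation with respect to them.

For a set $\mathcal E$ of divisors of $a$, put
$$f(\theta):=\prod_{d\in\mathcal E}|\cos\pi d\theta|,\qquad h:=\sum_{d\in\mathcal E}d(Z_d-Z_d').$$
Then $f(\theta)^2=\mathbf E\,\mathrm e(h\theta)$ and $|h|\leqslant Y^2$. By Dirichlet's theorem, every $\theta$ may be written modulo $1$ as
$$\theta=u/r+\beta,\qquad0\leqslant u<r\leqslant R,\quad(u,r)=1,\quad|\beta|\leqslant1/(rR).\tag{3.8}$$

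**Lemma 3.4.** *Let $t^{1/2}\leqslant Q\leqslant t$, and let $q$ be a random prime of $]Q,2Q]$, chosen with probability proportional to $\lambda_q$. With the notation (3.8) and absolute implied constants,*
$$\mathbb E\,f(q\theta)^2\ll\begin{cases}(\log t)\,\mathbf P(h=0)&\text{if }|\beta|>t^{-1/2},\\[1mm]\dfrac r{\varphi(r)}\,\mathbf P\big(r\mid h,\ |h\beta|\leqslant1/Q\big)+\dfrac1Y&\text{if }|\beta|\leqslant t^{-1/2}.\end{cases}$$

*Proof.* The function $w(x):=3\{\sin(\pi x/6)/(\pi x/6)\}^2$ is at least $1$ on $[1,3]$, and its Fourier transform is supported in $[-1,1]$. By Poisson summation, $\sum_nw(n/Q)\mathrm e(nh\theta)$ is $\ll Q$, and it vanishes unless $\|h\theta\|\leqslant1/Q$.

If $r\nmid h$, then $\|h\theta\|\geqslant1/(2r)>1/Q$. If $r\mid h$, then $\|h\theta\|=|h\beta|$. Hence
$$\sum_{Q<n\leqslant3Q}f(n\theta)^2\ll Q\,\mathbf P\big(r\mid h,\ |h\beta|\leqslant1/Q\big).\tag{3.9}$$
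Each value of $q$ has probability $\ll(\log t)/Q$. This gives the first bound, since $|\beta|>t^{-1/2}$ and $|h\beta|\leqslant1/Q$ force $h=0$.

Now let $|\beta|\leqslant t^{-1/2}$ and $H:=\lfloor t^{1/4}\rfloor$. Let $j$ be uniform on $\{1,\dots,H\}$ and independent of $q$. The derivative of $f^2$ is bounded by $2\pi Y^2$, so
$$f(q\theta)^2=f\big((q+jr)\theta\big)^2+O\big(Y^2Hr|\beta|\big),$$
and the error is $\ll Y^4t^{-1/4}\leqslant1/Y$. The integer $q+jr$ lies in $]Q,3Q]$. By Brun–Titchmarsh, it takes any given value with probability
$$\ll\frac{\log t}{QH}\cdot\frac{Hr}{\varphi(r)\log H}\ll\frac r{\varphi(r)Q}.$$
The second bound now follows from (3.9). $\square$

### 3.4. Proof of Proposition 3.2

**Step 1: admissible scales.** Write $\mathcal I:=\mathcal I(a)$, $W:=\lfloor(\log Y)/\log2\rfloor+1$ and $\rho:=c/16$. Then $\mathcal I\subset[0,W[$, $W\leqslant\log t$, and $|\mathcal I|\geqslant\frac14c\log t$ by (R1). Call $i\in\mathcal I$ *admissible* if
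$$\big|\mathcal I\,\cap\,]i-j,i]\big|\geqslant\rho j\qquad(1\leqslant j\leqslant W).$$

We count admissible indices by the usual rising sun argument. Take the largest inadmissible $i$ and an interval $]i-j,i]$ on which the condition fails. Repeat with the largest inadmissible index not exceeding $i-j$, and so on. This covers the inadmissible indices by disjoint subintervals of $]-W,W]$, which contain at most $2\rho W$ elements of $\mathcal I$ in all. So at least $\frac18c\log t$ indices are admissible.

For admissible $i$, put $\mathcal E_i:=\{v_j:j\in\mathcal I,\ j\leqslant i\}$, and let $h_i$ be the corresponding variable $h$. We claim that
$$\mathbf P\big(|h_i|\leqslant2^i/X\big)\leqslant4\min\{X,Y\}^{-\rho}\qquad(X>0).\tag{3.10}$$
This is trivial for $X<4$. Otherwise, let $j\leqslant W$ be maximal with $2^{j+1}\leqslant X$. By (3.1), the inequality $|h_i|\leqslant2^i/X$ forces all coefficients with index in $]i-j,i]$ to vanish. This has probability at most $2^{-\rho j}$, and (3.10) follows.

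**Step 2: the blocks.** Let $J$ be a large integer, depending only on $c$, and let $t$ be large in terms of $J$. Put $U:=t/(3J)$ and $Q_i:=U/2^i$. We use two sets of primes.

- Let $\mathcal P$ consist of the primes in the disjoint intervals $]Q_i,2Q_i]$, with $i$ admissible. These primes lie in $]t^{9/10},t]$. To such a prime $q$ attach the block $q\mathcal E_i$. By (3.1), its sum lies in $]U,\frac{16}3U[$ and its elements are less than $4U$.
- Let $\mathcal P'$ consist of the primes in $]t^{1/2},2^jt^{1/2}]$, where $j$ is maximal with $2^j\leqslant t^{1/10}$. To such a prime $q$ attach the block $\{qd:d\mid a\}$. Its sum is at most $t^{3/5}Y^2=t^{2/3}$.

Blocks attached to distinct primes are disjoint. The sum of $\lambda_q$ over either set is $\asymp_c1$. Hence, with probability $\gg_{c,J}1$, the Poisson process has exactly $12J$ points corresponding to $\mathcal P$ and exactly $J$ corresponding to $\mathcal P'$.

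Condition on this event. Listed in random order, the resulting primes $q_1,\dots,q_{12J}\in\mathcal P$ and $q'_1,\dots,q'_J\in\mathcal P'$ are independent, with laws proportional to $\lambda_q$. They are distinct with probability $1-o(1)$.

Let $\Phi(\theta)$ be the product of $|\cos\pi d\theta|$ over the elements $d$ of the blocks of $q_1,\dots,q_J$. Let $\Phi'(\theta)$ be the same product for $q'_1,\dots,q'_J$. Put
$$\mathcal R:=\int_{1/(16U)<|\theta|\leqslant1/2}\Phi(\theta)\Phi'(\theta)\,\mathrm d\theta.$$

**Step 3: the local estimate.** Suppose that the primes are distinct, and let $m$ be an integer of $[t,2t]$. The $2J$ blocks occurring in $\Phi\Phi'$ have total sum less than $2t$. The blocks of $q_1,\dots,q_{12J}$ have total sum greater than $4t$.

Starting from the former, adjoin the blocks of $q_{J+1},q_{J+2},\dots$ until the sum first reaches $2m$. We obtain a set $\mathcal D$ of divisors of $a\prod q_j\prod q'_j$, each less than $4U$, whose sum $V$ satisfies
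$$0\leqslant\tfrac12V-m<\tfrac83U,\qquad V\leqslant6t.$$
Put $T:=\sum_{d\in\mathcal D}dZ_d$. Fourier inversion gives
$$\mathbf P(T=m)=\int_{-1/2}^{1/2}\cos\big(\pi(V-2m)\theta\big)\prod_{d\in\mathcal D}\cos(\pi d\theta)\,\mathrm d\theta.$$
For $|\theta|\leqslant1/(16U)$, the first factor is at least $\frac12$ and all the others are positive. For $|\theta|\leqslant1/(20t)$, the product over $\mathcal D$ is at least $1-\frac12\pi^2\theta^2V^2\geqslant\frac12$. Everywhere, the integrand is bounded in modulus by $\Phi\Phi'$. Therefore
$$\mathbf P(T=m)\geqslant\frac1{40t}-\mathcal R.\tag{3.11}$$

The quantity $\mathcal R$ does not depend on $m$. We shall show that
$$\mathbb E\,\mathcal R\leqslant\frac1{200t}.\tag{3.12}$$
Granting this, with conditional probability at least $\frac12$ the primes are distinct and $\mathcal R\leqslant1/(80t)$. Then $\mathbf P(T=m)>0$ for every $m\in[t,2t]$, so all these integers are represented. Proposition 3.2 thus follows from (3.12).

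**Step 4: proof of (3.12).** Write $\theta$ as in (3.8) and put $X:=U|\beta|$. Let $f_1(\theta)$ be the factor of $\Phi(\theta)$ coming from $q_1$. By independence,
$$\mathbb E\,\Phi\Phi'=\mathbb E\,\Phi\cdot\mathbb E\,\Phi',\qquad\mathbb E\,\Phi=(\mathbb E f_1)^J\leqslant(\mathbb E f_1^2)^{J/2}.$$

Apply Lemma 3.4 in each interval $]Q_i,2Q_i]$. The condition $|h_i\beta|\leqslant1/Q_i$ reads $|h_i|\leqslant2^i/X$, and $X<Y$ implies $|\beta|\leqslant t^{-1/2}$. By (3.10), we obtain
$$\mathbb E f_1^2\ll Y^{-\rho}\log t\quad(X\geqslant Y),\qquad\mathbb E f_1^2\leqslant C_3\,rX^{-\rho}\quad(X<Y),\tag{3.13}$$
where $C_3$ is absolute. We take $J\geqslant180/\rho$ and distinguish three ranges.

*(a) $X\geqslant Y$.* Here $\mathbb E\,\Phi\leqslant Y^{-\rho J/3}\leqslant t^{-2}$, so the contribution to $\mathbb E\,\mathcal R$ is at most $t^{-2}$.

*(b) $X<Y$ and $r=1$.* Here $\theta=\beta$ and $X>\frac1{16}$. Fix $X_0\geqslant2$ with $C_3X_0^{-\rho/2}\leqslant1$. For $X\geqslant X_0$, (3.13) gives $\mathbb E\,\Phi\leqslant X^{-\rho J/4}$.

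For $X<X_0$ and $q_1\in\,]Q_i,2Q_i]$, keep only the largest element of the block:
$$f_1\leqslant|\cos(\pi X'q_1/Q_i)|,\qquad X':=v_iQ_i|\theta|\in[\tfrac1{16},2X_0].$$
By the prime number theorem, the conditional law of $q_1/Q_i$ tends to $\mathrm dx/(x\log2)$ on $[1,2]$. The integral of $|\cos\pi X'x|$ against this law is continuous in $X'$ and less than $1$. Hence $\mathbb E f_1\leqslant1-c'$ for large $t$, where $c'>0$ depends only on $c$.

The contribution of this range is therefore at most
$$\frac{6J}t\Big\{X_0(1-c')^J+2^{1-\rho J/4}\Big\},$$
which is at most $1/(400t)$ if $J$ is large enough.

*(c) $X<Y$ and $r\geqslant2$.* By (3.13), we have $\mathbb E\,\Phi\leqslant\min\{1,C_3rX^{-\rho}\}^{2/\rho}$. The integral of this bound with respect to $\beta$ is $\ll_cr^{1/\rho}/U$. The contribution of this range is thus
$$\ll_{c,J}\frac1t\sum_{2\leqslant r\leqslant R}r^{1+1/\rho}\,\Psi(r),\tag{3.14}$$
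where $\Psi(r)$ is the supremum of $\mathbb E\,\Phi'(\theta)$ over those $\theta$ in range (c) with denominator $r$.

First let $r\leqslant(\log t)^{1/4}$. Since $a$ is squarefree, at least $\frac12\tau(a)\geqslant\frac12c\log t$ of its divisors $d$ are not multiples of $r$. For these, and for any $q\in\mathcal P'$, the relation $(qu,r)=1$ gives
$$\|qd\theta\|\geqslant\frac1r-\frac{t^{3/5}Y^2}U\geqslant\frac1{2r}.$$
As $|\cos\pi x|\leqslant\exp(-2\|x\|^2)$, we get $\Psi(r)\leqslant\exp\big(-\frac14c\sqrt{\log t}\big)$.

Next let $r>(\log t)^{1/4}$, and take for $\mathcal E$ the set of all divisors of $a$. By (R2), it contains a set of at least $c\log r$ elements whose subset sums are distinct modulo $r$. Conditioning on all the $Z'_d$ and on the other $Z_d$, we obtain $\mathbf P(r\mid h)\leqslant2^{-c\log r}$.

Apply Lemma 3.4 in each dyadic interval of $\mathcal P'$. The mean square of one factor of $\Phi'$ is
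$$\ll\frac r{\varphi(r)}\,r^{-c\log2}+\frac1Y.$$
Since $r\leqslant2Y^2$ and $c\leqslant\frac12$, this mean square is at most $r^{-c/2}$ for large $t$. Hence $\Psi(r)\leqslant r^{-cJ/4}$.

If $cJ/4\geqslant3+1/\rho$, the sum in (3.14) is therefore $\ll_c(\log t)^{-1/4}$, and range (c) contributes $o(1/t)$.

Adding the three contributions gives (3.12). This proves Proposition 3.2, and with it Theorems 1.3 and 1.1. $\square$
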